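\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
\textbf{\Large Non-Extremal Correlators of Vertex Operators \\
for Circular Winding Strings in $AdS_5\times S^5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We study the correlator of three heavy vertex operators for circular
winding strings with one spin in $AdS_5$ and two spins in $S^5$. The strings
are $n_1$-, $n_2$- and $n_3$-fold versions of one circular string, where the
integers $n_j$ obey the triangle inequalities and a parity condition. The
operators sit at three distinct points, and their polarizations lie in no
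common $AdS_3\times S^3$. We prove that a smooth stationary string trajectory
exists and evaluate its contribution, including the $S^5$ part, as a single
integral of elementary functions. The known extremal correlator is recovered
as a limit. We obtain a formula of the same kind for any number of identical
strings placed at the vertices of a regular polygon.
\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence \cite{MGW} the correlators of operators with
charges of order $\sqrt{\la}$ are governed at strong coupling by classical
string surfaces. This has been worked out for two-point correlators
\cite{JSW,BT} and for correlators of two heavy operators and a light one
\cite{HHL}. For three heavy operators a new surface with three ends is needed.

The first approaches joined three two-point solutions \cite{JSW,KM,BT2}.
In ref.~\cite{SR} Ryang obtained a stationary surface for circular strings
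with two spins in $S^5$ by splitting one winding string into two. The three
strings have proportional charges, two of the operators are at the same
point, and the correlator is extremal.

Non-extremal correlators have been computed by integrability. Janik and
Wereszczy\'nski evaluated the $AdS_2$ contribution for strings without
$AdS_5$ spin \cite{JW}. Kazama and Komatsu treated large spin folded strings
\cite{KK1} and then one-cut states in $AdS_3\times S^3$, including the sphere
contribution \cite{KK}. The latter result is derived from analyticity
properties of a surface that is not itself constructed, and its integration
contours were revised in \cite{KKN}. Related results for the rank-one sectors
follow from the hexagon formalism \cite{BKV,JKKS}. For four points the $AdS_2$
contribution is given by integral equations \cite{CT}, which have recently
been extended to half-BPS correlators in $AdS_3\times S^3$ kinematics
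\cite{BKS}. We know of no complete result for three heavy non-BPS strings
whose polarizations leave $AdS_3\times S^3$.

We will construct such correlators for the circular strings with spins
$(S,J_1,J_2)$ \cite{ART}. As in \cite{SR} the charges are proportional, but we
remove both the extremality and the coincidence of two points. For
$J_1J_2\neq0$ the polarizations span the whole embedding space of $S^5$. We
will prove that a smooth stationary trajectory exists and derive its
contribution in the closed form (\ref{main}). We will then do the same for
$K$-point correlators at a regular polygon, for every $K\ge3$.

The main observation is that a circular string is an orthogonal sum of
boosted geodesics, and that this structure survives on a worldsheet with three
ends. Each geodesic is replaced by a member of the one-parameter family of
sigma-model solutions attached to a sinh-Gordon field. These members are
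multi-valued in general, but we will show that they close when the winding
numbers are integers of suitable parity. Orthogonal sums of associated
surfaces were introduced by Lawson for minimal surfaces in spheres \cite{La}.
The sinh-Gordon reduction and the use of Wronskians and of the monodromy
relation are taken from \cite{JW,KK1}, and the choice of signs for the
singularities of the sinh-Gordon field was discussed in \cite{CT}.

As in the works cited above, we use the leading WKB form of the vertex
operators and compute the exponent contributed by a stationary trajectory.
We do not prove that this trajectory dominates the path integral.

\section{Three-point correlator and string worldsheet}

We allow the embedding coordinates of the Euclidean $AdS_5$ and of $S^5$ to be
complex, and group them into four three-vectors
\begin{equation}
\begin{aligned}
Z_0&=(iY_5,Y_{0e},Y_4), & Z_3&=(Y_1,Y_2,Y_3), & Z_0^2+Z_3^2&=-1,\\
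Z_1&=(X_1,X_2,X_5), & Z_2&=(X_3,X_4,X_6), & Z_1^2+Z_2^2&=1 .
\end{aligned}
\end{equation}
Products are taken with the standard bilinear form on $\mathbb{C}^3$.
With $\zeta=\tau+i\sigma$ and $\pa=\pa/\pa\zeta$ the Euclidean action is
\begin{equation}
A_{str}=\frac{\sqrt{\la}}{\pi}\int d\tau d\sigma\sum_{a=0}^3\pa Z_a\cdot\pb Z_a .
\end{equation}
The equations of motion say that $\pa\pb(Z_0,Z_3)$ is proportional to
$(Z_0,Z_3)$ and that $\pa\pb(Z_1,Z_2)$ is proportional to $(Z_1,Z_2)$. The
Virasoro constraints are $\sum_a(\pa Z_a)^2=\sum_a(\pb Z_a)^2=0$.

The circular string \cite{ART} is given by
\begin{equation}
Z_a=\sqrt{c_a}\,N_a,\qquad N_a^1\pm iN_a^2=e^{\pm(\omega_a\tau+im_a\sigma)},
\qquad N_a^3=0,
\label{circ}
\end{equation}
with constant weights
\begin{equation}
(c_0,c_1,c_2,c_3)=(-\cosh^2\rho,\;r_1^2,\;r_2^2,\;\sinh^2\rho),\qquad
r_1^2+r_2^2=1,
\end{equation}
so that $\sum_ac_a=0$. The winding numbers $m_a$ are integers and $m_0=0$.
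The equations of motion give
\begin{equation}
\omega_a=\mu_a\cosh\theta_a,\quad m_a=\mu_a\sinh\theta_a,\qquad
\mu_0=\mu_3=\kappa,\quad \mu_1=\mu_2=\nu .
\end{equation}
We assume $\kappa,\nu>0$, which includes the regime of large $J_1+J_2$. The
Virasoro constraints and the charges are
\begin{equation}
\sum_ac_a(\omega_a\pm m_a)^2=0,\qquad
Q_a\equiv\sqrt{\la}\,c_a\omega_a=(-E,J_1,J_2,S).
\label{vir}
\end{equation}
If $\sigma$ has period $2\pi n$, then (\ref{circ}) describes the $n$-fold
string, with charges $nQ_a$ and winding numbers $nm_a$.

We consider three strings with multiplicities $n_1,n_2,n_3$ such that
\begin{equation}
\ell_{ij}=\tfrac12(n_i+n_j-n_k)>0,\qquad L=\tfrac12(n_1+n_2+n_3).
\end{equation}
Here and below $(ijk)$ is a cyclic permutation of $(123)$. The $j$-th vertex
operator carries null vectors $y_{aj}\in\mathbb{C}^3$ and has the form
$\prod_a(y_{aj}\cdot Z_a)^{n_jQ_a}$, with the winding numbers left implicit.
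The vector $y_{0j}=(1+b_j^2,-2ib_j,i(1-b_j^2))$ places the operator at the
point $b_j$ of the Euclidean time axis, since $y_{0j}\cdot Z_0$ is $i$ times
the inverse bulk-to-boundary propagator. Any three points can be brought to
this axis. The vector $y_{3j}$ is a spin polarization transverse to the axis,
and $y_{1j},y_{2j}$ specify the two planes of rotation in $S^5$. We put
\begin{equation}
d_{a,ij}=\tfrac12\,y_{ai}\cdot y_{aj}\neq0,\qquad d_{0,ij}=(b_i-b_j)^2 .
\end{equation}
For each $a$ the three vectors $y_{aj}$ then span $\mathbb{C}^3$. Invariance
under the complex rotations of each $Z_a$ fixes the form of the correlator,
\begin{equation}
\langle V_1V_2V_3\rangle=C\prod_{a=0}^3\prod_{(ij)}d_{a,ij}^{\;\ell_{ij}Q_a}.
\label{cor}
\end{equation}
The dependence on $y_{1j},y_{2j}$ must be polynomial, so the correlator
vanishes if some $\ell_{ij}$ is negative. The case $\ell_{23}=0$ is the
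extremal one of \cite{SR}. We will compute $C$ up to a constant phase and
factors that are not exponential in $\sqrt{\la}$.

Near the $j$-th operator the worldsheet is a cylinder with coordinates
$\tau_j\ge0$ and $\sigma_j\sim\sigma_j+2\pi n_j$. We cut it off at
$\tau_j=T_j$ and represent the vertex operator by its WKB wave function
\cite{JSW,KK}, that is, by the charges times the conjugate angles,
\begin{equation}
\ln V_j=\sum_a\frac{Q_a}{2\pi}\int_0^{2\pi n_j}d\sigma_j\,\Phi_{aj},\qquad
\Phi_{aj}=\frac12\ln\frac{y_{aj}\cdot Z_a}{\bar y_{aj}\cdot Z_a}.
\label{ver}
\end{equation}
Here $\bar y_{aj}$ is an auxiliary null vector with
$y_{aj}\cdot\bar y_{aj}=2$, which will drop out. We look for a solution
$Z_a=\sqrt{c_a}N_a$ that behaves for $\tau_j\to\infty$ as
\begin{equation}
y_{aj}\cdot N_a\simeq t_{aj}\,e^{-(\omega_a\tau_j+im_a\sigma_j)},\qquad
\bar y_{aj}\cdot N_a\simeq t_{aj}^{-1}e^{\omega_a\tau_j+im_a\sigma_j},
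\label{asy}
\end{equation}
with constants $t_{aj}$, while the remaining component of $N_a$ tends to zero.
These relations are also to hold for the first derivatives. They imply
$\pa_{\tau_j}Z_a\cdot\delta Z_a\to c_a\omega_a\,\delta\Phi_{aj}$, so the
boundary variation of $A_{str}$ cancels that of $\sum_j\ln V_j$, including the
variation of the radii. Since $\sum_aQ_am_a=0$ by (\ref{vir}), the value of
(\ref{ver}) is
\begin{equation}
\ln V_j=n_j\sum_aQ_a(\ln t_{aj}-\omega_aT_j).
\label{vval}
\end{equation}
For two operators on the cylinder (\ref{circ}) we have
$t_{a1}t_{a2}=d_{a,12}$, and the terms linear in $T_j$ cancel against the
action by (\ref{vir}). The two-point correlator is therefore
$\prod_ad_{a,12}^{\,nQ_a}$, and the operators are unit normalized.

We build the worldsheet $\Sigma$ from three strips
\begin{equation}
R_{ij}=\{\tau\in\mathbb{R},\;0\le\sigma\le2\pi\ell_{ij}\}.
\end{equation}
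The half $\tau>0$ of $R_{ij}$ is glued to the half $\tau'<0$ of $R_{jk}$ by
\begin{equation}
\zeta'=-\zeta\quad\mbox{(lower edges)},\qquad
\zeta'=-\zeta+2\pi in_j\quad\mbox{(upper edges)}.
\label{glue}
\end{equation}
These two halves form the $j$-th cylinder, on which
$\tau_j+i\sigma_j$ is the coordinate $\zeta$ of $R_{ij}$. The surface
$\Sigma$ is a sphere with three punctures. It has two conical points of angle
$3\pi$, namely $P$ at $\zeta=0$ and $P'$ at $\zeta=2\pi i\ell_{ij}$. A smooth
coordinate $w=|w|e^{i\beta}$ at either point is defined by
$d\zeta=w^{1/2}dw$. For $\ell_{23}\to0$ the two points merge into the
splitting point of \cite{SR}.

The reflection $\sigma\to2\pi\ell_{ij}-\sigma$ acts on $\Sigma$ and exchanges
$P$ and $P'$. We call its three fixed lines $\sigma=\pi\ell_{ij}$ the seams.
The half of $\Sigma$ containing $P$ is a disc, which we call the front.

\section{Stationary string trajectory}

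For $\mu>0$ and a sign $\eta=\pm1$ we consider the sinh-Gordon equation
\begin{equation}
\nabla^2u\equiv(\pa_\tau^2+\pa_\sigma^2)u=\frac{\mu^2}{2}\sinh2u
\label{shg}
\end{equation}
for a real field that vanishes at the three ends and has the singularities
\begin{equation}
u=-\tfrac12\ln|w|+\mbox{smooth}\;\;\mbox{at }P,\qquad
u=\tfrac{\eta}{2}\ln|w|+\mbox{smooth}\;\;\mbox{at }P'.
\label{sing}
\end{equation}
To show that it exists we write $u=u_0+v$. Here $u_0$ has compact support,
equals the logarithms in (\ref{sing}) near $P,P'$, is smooth elsewhere and is
multiplied by $-\eta$ under the reflection. Then (\ref{shg}) is the Euler
equation of
\begin{equation}
I[v]=\int_\Sigma d\tau d\sigma\Big[\frac12(\nabla v)^2-v\nabla^2u_0
+\frac{\mu^2}{4}(\cosh2u-1)\Big],
\end{equation}
where $\nabla^2u_0$ is taken away from $P,P'$. Near these points
$\cosh2u\,d\tau d\sigma=\frac12(e^{\pm2v}+|w|^2e^{\mp2v})d^2w$ has smooth
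coefficients. The functional is strictly convex and lower semicontinuous on
the Sobolev space $H^1(\Sigma)$. It is coercive because $\cosh2u-1\ge2u^2$,
and hence has a unique minimizer. By Trudinger's inequality $e^{\pm2v}$ is
locally in every $L^q$ with $q<\infty$, so elliptic regularity makes $v$
smooth.

On the cylinders $u$ is square integrable and
$\nabla^2|u|\ge\mu^2|u|$. The maximum principle and interior estimates show
that $u$ and its derivatives are $O(e^{-\mu\tau_j})$. By uniqueness the
reflection maps $u$ to $-\eta u$. On the seams we therefore have
\begin{equation}
u=0\quad(\eta=1),\qquad \pa_\sigma u=0\quad(\eta=-1).
\label{seam}
\end{equation}

Equation (\ref{shg}) is the compatibility condition of the linear system
\begin{equation}
\begin{aligned}
\pa\psi&=\Big[-\frac12\pa u\,\hs_3+\frac{\mu x}{4}
(e^{u}\hs_++e^{-u}\hs_-)\Big]\psi,\\
\pb\psi&=\Big[\frac12\pb u\,\hs_3+\frac{\mu}{4x}
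(e^{-u}\hs_++e^{u}\hs_-)\Big]\psi,
\end{aligned}
\label{lin}
\end{equation}
where $\hs_i$ are the Pauli matrices, $\hs_\pm=(\hs_1\pm i\hs_2)/2$ and
$x=e^\theta$. The gluings (\ref{glue}) reverse the sign of the off-diagonal
terms. We accompany them by $\psi'=-i\hs_3\psi$ on the lower edges and
$\psi'=-i\eta\hs_3\psi$ on the upper edges.

Near $P$ we put $\psi=e^{i\beta\hs_3/4}\chi$. This removes the singular
diagonal term, and the off-diagonal entries of the connection become
\begin{equation}
\frac{\mu}{4}\Big(xe^vdw+\frac{\bar w}{x}e^{-v}d\bar w\Big),\qquad
\frac{\mu}{4}\Big(xwe^{-v}dw+\frac1xe^{v}d\bar w\Big).
\end{equation}
Thus $\chi$ is smooth. A positive circuit around $P$ gives one factor $i\hs_3$
from $e^{i\beta\hs_3/4}$ and three from the gluings, and their product is $1$.
At $P'$ we put $\psi=e^{-i\eta\beta\hs_3/4}\chi$ and find
$(-i\eta\hs_3)^4=1$. The only monodromies are those around the three ends.

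Let $\Psi$ be a matrix solution of (\ref{lin}) with $\det\Psi=1$. We define a
vector $N$ by
\begin{equation}
\cN=\Psi^T\hs_1\Psi=\begin{pmatrix}N^1+iN^2&N^3\\N^3&-N^1+iN^2\end{pmatrix},
\qquad N\cdot N=-\det\cN=1 .
\label{ndef}
\end{equation}
It is unchanged when $\Psi$ is multiplied on the left by a diagonal matrix of
unit determinant. Hence it is smooth across the gluings and at $P,P'$. From
(\ref{lin}) we get
$\pa\cN=\frac{\mu x}{2}\Psi^T\mathrm{diag}(e^{-u},e^u)\Psi$ and
$\pb\cN=\frac{\mu}{2x}\Psi^T\mathrm{diag}(e^{u},e^{-u})\Psi$. Taking
determinants and differentiating once more we obtain
\begin{equation}
\pa\pb N=\frac{\mu^2}{4}\cosh2u\;N,\qquad
(\pa N)^2=-\frac{(\omega+m)^2}{4},\qquad
(\pb N)^2=-\frac{(\omega-m)^2}{4},
\label{neq}
\end{equation}
with $\omega=\mu\cosh\theta$ and $m=\mu\sinh\theta$. The first equation does
not contain $\theta$. This is why solutions with different $\theta$ can be
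combined into one solution on $S^5$, provided they are single-valued.

To study the monodromy we put $\phi=\omega\tau+im\sigma$ and
$e_\pm=(1,\pm1)^T/\sqrt2$. For $u=0$ the solutions of (\ref{lin}) are
$e^{\pm\phi/2}e_\pm$. On $R_{ij}$ we define the small solutions by
\begin{equation}
s_i\simeq e^{\phi/2}e_+\quad(\tau\to-\infty),\qquad
s_j\simeq ie^{-\phi/2}e_-\quad(\tau\to\infty).
\label{small}
\end{equation}
The two definitions of each $s_j$ agree across the lower edges, so $s_j$ is a
solution on the front. Since $u$ decays exponentially, these are ordinary Jost
solutions. Their Volterra equations determine them uniquely for
$\re x\ge0$, $x\ne0$, and they are holomorphic in $\re x>0$ and continuous up
to the imaginary axis \cite{FT}. Continuing (\ref{small}) across the upper edge
shows that the monodromy $M_j$ around the $j$-th end acts as
\begin{equation}
M_js_j=\epsilon_js_j,\qquad \epsilon_j=\eta\,e^{-i\pi n_jm}.
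\label{eig}
\end{equation}
The product of the three $M_j$ in a suitable order is $1$, so that
\begin{equation}
\tr M_iM_j=\tr M_k .
\label{tr}
\end{equation}

We now show that the Wronskians
\begin{equation}
W_{ij}(x)=i\det(s_i,s_j)
\end{equation}
have no zeros in $\re x>0$. A zero would give a solution that decays at both
ends of a seam. Along the seam (\ref{lin}) reads
\begin{equation}
\pa_\tau\psi=\Big[\frac i2\pa_\sigma u\,\hs_3
+\frac{\mu}{4}\Big(xe^u+\frac{e^{-u}}{x}\Big)\hs_+
+\frac{\mu}{4}\Big(xe^{-u}+\frac{e^{u}}{x}\Big)\hs_-\Big]\psi .
\label{ode}
\end{equation}
For $\eta=-1$ the diagonal term vanishes and both off-diagonal entries have
positive real part. Then $\re(\bar\psi_1\psi_2)$ is strictly increasing and
cannot tend to zero at both ends.

For $\eta=1$ the maximum principle gives $u\ge0$ on the front, so
$\pa_\sigma u\le0$ on the seams. The singularity $u\simeq-\frac13\ln|\zeta|$
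at $P$ carries flux $\pi$. Integrating (\ref{shg}) over the front gives
\begin{equation}
\sum_{\rm seams}\int d\tau\,|\pa_\sigma u|
=\pi-\frac{\mu^2}{2}\int_{\rm front}d\tau d\sigma\sinh2u<\pi .
\label{flux}
\end{equation}
We write $s_i\propto e_++re_-$ on the seam. Then $r(-\infty)=0$ and
\begin{equation}
\pa_\tau r=-\omega r+\frac i2\pa_\sigma u\,(1-r^2).
\end{equation}
Since $\re\omega>0$, this implies
$\pa_\tau\arctan|r|\le\frac12|\pa_\sigma u|$, and by (\ref{flux}) $r$ stays
bounded. If $s_i$ were proportional to $s_j$, then $|r|$ would diverge as
$\tau\to\infty$. Hence $W_{ij}\ne0$. This is the known $L^1$ threshold for
bound states of the Zakharov-Shabat system \cite{KS}.

Now let $\theta$ be real and $m$ an integer, so that $\epsilon_j=\pm1$ and
$\epsilon_1\epsilon_2\epsilon_3=\eta(-1)^{2Lm}$. By (\ref{eig}) there are
constants $k_j$ such that
\begin{equation}
\epsilon_jM_j\psi=\psi+k_j\det(s_j,\psi)\,s_j .
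\end{equation}
Suppose that
\begin{equation}
\eta=(-1)^{2Lm}.
\label{par}
\end{equation}
Then (\ref{tr}) becomes $2+k_ik_jW_{ij}^2=2$. Since $W_{ij}\neq0$, at most one
$k_j$ is nonzero, and it also vanishes because the product of the monodromies
is $1$. Therefore $M_j=\pm1$ and $N$ is single-valued on $\Sigma$. If
(\ref{par}) fails, the three matrices $\epsilon_jM_j$ have product $-1$ and
cannot all be trivial.

We can now assemble the string. We impose the parity conditions
\begin{equation}
2Lm_3\equiv0,\qquad 2Lm_1\equiv2Lm_2\pmod2 ,
\label{cond}
\end{equation}
which hold automatically when $n_1+n_2+n_3$ is even. A plane with $c_a=0$ is
omitted together with its condition. We put
\begin{equation}
\eta_0=\eta_3=1,\qquad \eta_1=\eta_2=(-1)^{2Lm_1}.
\end{equation}
Let $u_a$ be the sinh-Gordon field with parameters $(\mu_a,\eta_a)$, and let
$N_a$ be the vector (\ref{ndef}) built from it at $\theta=\theta_a$. Then
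\begin{equation}
Z_a=\sqrt{c_a}\,N_a
\label{sol}
\end{equation}
is smooth and single-valued on $\Sigma$. Because $u_0=u_3$ and $u_1=u_2$, the
first equation in (\ref{neq}) gives the equations of motion in $AdS_5$ and in
$S^5$. The other two equations, together with (\ref{vir}), give the Virasoro
constraints.

It remains to check the boundary conditions. For a solution
$s=\Psi(\alpha,\gamma)^T$ we have $s^T\hs_1s=y(s)\cdot N$, where
\begin{equation}
y(s)=\big(\alpha^2-\gamma^2,\;i(\alpha^2+\gamma^2),\;2\alpha\gamma\big),\qquad
y(s)\cdot y(s')=-2\det(s,s')^2 .
\end{equation}
Thus the vectors $y(s_j)$ are null and $y(s_i)\cdot y(s_j)=2W_{ij}^2\ne0$.
For each $a$ we solve
\begin{equation}
t_{ai}t_{aj}\,W_{a,ij}^2=d_{a,ij}
\label{tt}
\end{equation}
for the three numbers $t_{aj}$, where $W_{a,ij}$ is the Wronskian with
parameters $(\mu_a,\eta_a,\theta_a)$. The triples $t_{aj}y(s_j)$ and $y_{aj}$
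then have the same nondegenerate Gram matrix. After an $O(3,\mathbb{C})$
transformation of $N_a$ they coincide.

Any admissible $\bar y_{aj}$ equals $t_{aj}^{-1}y(\tilde s)$ for a solution
$\tilde s$ with $\det(s_j,\tilde s)=i$. Such a solution behaves as
$e^{\phi/2}e_+$ on the $j$-th end, up to exponentially small relative
corrections. Hence
\begin{equation}
s_j^T\hs_1s_j\simeq e^{-\phi},\qquad
\tilde s^T\hs_1\tilde s\simeq e^{\phi},\qquad
s_j^T\hs_1\tilde s\to0 ,
\end{equation}
and by (\ref{lin}) these relations may be differentiated. They are the
conditions (\ref{asy}), so (\ref{sol}) is a stationary trajectory for the
correlator (\ref{cor}).

\section{Non-extremal three-point correlator}

From (\ref{neq}) we have $\pa N\cdot\pb N=-\frac{\mu^2}{4}\cosh2u$. The action
of (\ref{sol}) is therefore
\begin{equation}
A_{str}=-\frac{\sqrt{\la}}{4\pi}\sum_ac_a\Big[\cA_a+2\pi\mu_a^2\sum_jn_jT_j\Big],
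\qquad \cA=\mu^2\int_\Sigma d\tau d\sigma(\cosh2u-1).
\end{equation}
In $-A_{str}+\sum_j\ln V_j$ the coefficient of $T_j$ is proportional to
$\sum_ac_a(\omega_a^2+m_a^2)$, which vanishes. Since
$\sum_jn_j\ln t_{aj}=\sum_{(ij)}\ell_{ij}\ln(t_{ai}t_{aj})$, equations
(\ref{vval}) and (\ref{tt}) reproduce the form (\ref{cor}) with
\begin{equation}
\ln C=\sqrt{\la}\sum_ac_a\Big[\frac{\cA_a}{4\pi}
-2\omega_a\sum_{(ij)}\ell_{ij}\ln W_{a,ij}\Big].
\label{lnc}
\end{equation}

We first determine $W_{ij}$. For imaginary $x$ the function
$\tilde s_j(x)=\hs_3s_j(-x)$ also solves (\ref{lin}). It is an eigenvector of
$M_j$ with eigenvalue $\epsilon_j^{-1}$, and $\det(s_j,\tilde s_j)=-1$. We put
\begin{equation}
D_{ij}=\det(s_i,s_j)\det(\tilde s_i,\tilde s_j)=W_{ij}(x)W_{ij}(-x).
\end{equation}
Let $\Pi_j$ project onto $s_j$ along $\tilde s_j$. The Pl\"ucker identity
gives $\tr\Pi_i\Pi_j=1-D_{ij}$, so (\ref{tr}) reads
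\begin{equation}
(1-D_{ij})\Big(\epsilon_i\epsilon_j+\frac{1}{\epsilon_i\epsilon_j}\Big)
+D_{ij}\Big(\frac{\epsilon_i}{\epsilon_j}+\frac{\epsilon_j}{\epsilon_i}\Big)
=\epsilon_k+\frac1{\epsilon_k}.
\end{equation}
At $x=ie^{\theta'}$ we have $\epsilon_j=\eta e^{\pi n_j\varepsilon}$ with
$\varepsilon=\mu\cosh\theta'$. Solving for $D_{ij}$ we find
\begin{equation}
D_{ij}(\varepsilon)=\frac{(1-\eta e^{-2\pi L\varepsilon})
(1-\eta e^{-2\pi\ell_{ij}\varepsilon})}
{(1-e^{-2\pi n_i\varepsilon})(1-e^{-2\pi n_j\varepsilon})}>0 .
\label{dij}
\end{equation}
In particular $W_{ij}$ has no zeros on the imaginary axis either.

For large $x$ we write $s_i=e^{u\hs_3/2}\alpha\,(e_++re_-)$ on the seam. Then
(\ref{ode}) becomes
\begin{equation}
\pa_\tau\ln\alpha=h+q_+r,\qquad \pa_\tau r=-2hr+q_--q_+r^2,
\end{equation}
where $h=\frac{\mu}{4}(x+x^{-1}\cosh2u)$ and
$q_\pm=-\pa u\pm\frac{\mu}{4x}\sinh2u$. Since $\re h\ge0$ and $q_\pm$ decay
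exponentially, integration by parts gives $r=-2\pa u/(\mu x)+O(|x|^{-2})$
uniformly in $\re x\ge0$. The Wronskian is the limit of $\alpha e^{-\phi/2}$
as $\tau\to\infty$. Using $\pa_\tau u\,\pa_\sigma u=0$ on the seam we obtain
\begin{equation}
\begin{aligned}
\ln W_{ij}&=\frac{H_{ij}}{2\mu x}+O(|x|^{-2}),\\
H_{ij}&=\int_{\rm seam}d\tau\Big[(\pa_\tau u)^2-(\pa_\sigma u)^2
+\frac{\mu^2}{2}(\cosh2u-1)\Big].
\end{aligned}
\label{hij}
\end{equation}
The same argument with $e^{-u\hs_3/2}$ shows that $W_{ij}\to1$ as $x\to0$.

Thus $\ln W_{ij}$ is bounded and holomorphic in the strip
$|\mathrm{Im}\,\theta|<\pi/2$, and its two boundary values add up to
$\ln D_{ij}$. Cauchy's formula with the kernel $1/\sinh(\theta'-\theta)$
gives, for real $\theta$,
\begin{equation}
\ln W_{ij}=\int_{-\infty}^\infty\frac{d\theta'}{2\pi}
\frac{\ln D_{ij}(\mu\cosh\theta')}{\cosh(\theta-\theta')}
=\frac{\omega}{2\pi}\int_{-\infty}^\infty dp\,
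\frac{\ln D_{ij}(\sqrt{p^2+\mu^2})}{p^2+\omega^2}.
\label{wij}
\end{equation}
In the second form we have symmetrized in $\theta'$ and put
$p=\mu\sinh\theta'$. Comparison with (\ref{hij}) at $\theta\to\infty$ yields
\begin{equation}
H_{ij}=\frac2\pi\int_{-\infty}^\infty dp\,\ln D_{ij}(\sqrt{p^2+\mu^2}).
\label{hval}
\end{equation}

We turn to $\cA$. The sinh-Gordon stress tensor
\begin{equation}
\Theta_{\alpha\gamma}=\pa_\alpha u\,\pa_\gamma u-\delta_{\alpha\gamma}
\Big[\frac12(\nabla u)^2+\frac{\mu^2}{4}(\cosh2u-1)\Big]
\end{equation}
is conserved and has trace $-\frac{\mu^2}{2}(\cosh2u-1)$. The vector field
$\tau\pa_\tau+\sigma\pa_\sigma$ is invariant under $\zeta\to-\zeta$, so it is
defined on the whole front. We contract it with $\Theta$ and integrate the
divergence over the front, with a small disc around $P$ removed. A seam
contributes $\pi\ell_{ij}\int d\tau\,\Theta_{\sigma\sigma}
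=-\frac{\pi}{2}\ell_{ij}H_{ij}$. The circle around $P$ contributes
$-\frac12(\frac13)^2\cdot3\pi=-\frac{\pi}{6}$, and the ends contribute nothing.
The integral of the trace over the front is $-\cA/4$. With (\ref{hval}) we get
\begin{equation}
\cA=\frac{2\pi}{3}+4\int_{-\infty}^\infty dp\,G_\eta(\sqrt{p^2+\mu^2}),
\label{area}
\end{equation}
where $G_\eta=\sum_{(ij)}\ell_{ij}\ln D_{ij}$. Explicitly
\begin{equation}
G_\eta(\varepsilon)=L\ln(1-\eta e^{-2\pi L\varepsilon})
+\sum_{(ij)}\ell_{ij}\ln(1-\eta e^{-2\pi\ell_{ij}\varepsilon})
-\sum_jn_j\ln(1-e^{-2\pi n_j\varepsilon}).
\label{geta}
\end{equation}

We substitute (\ref{wij}) and (\ref{area}) into (\ref{lnc}). The constant
$2\pi/3$ cancels between $AdS_5$ and $S^5$ because $\sum_ac_a=0$, and we arrive
at
\begin{equation}
\begin{aligned}
\ln C=\frac{\sqrt{\la}}{\pi}\int_{-\infty}^\infty dp\,p^2\Bigg[
&\Big(\frac{r_1^2}{p^2+\omega_1^2}+\frac{r_2^2}{p^2+\omega_2^2}\Big)
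G_\eta\big(\sqrt{p^2+\nu^2}\big)\\
-&\Big(\frac{\cosh^2\rho}{p^2+\kappa^2}-\frac{\sinh^2\rho}{p^2+\omega_3^2}\Big)
G_+\big(\sqrt{p^2+\kappa^2}\big)\Bigg]
\end{aligned}
\label{main}
\end{equation}
with $\eta=(-1)^{2Lm_1}$. This holds for every circular string with $\nu>0$
and all multiplicities that obey $\ell_{ij}>0$ and (\ref{cond}).

The simplest example has three identical strings with $n_j=1$, $S=0$,
$J_1=J_2$ and $m_1=-m_2=1$. Here $\eta=-1$. In terms of
$\cJ=(J_1+J_2)/\sqrt{\la}>1$ we have $\kappa^2=\cJ^2+1$, $\nu^2=\cJ^2-1$ and
\begin{equation}
\begin{aligned}
\ln C=\frac{3\sqrt{\la}}{2\pi}\int_{-\infty}^\infty dp\Bigg[
&\frac{p^2}{p^2+\cJ^2}
\ln\Big(1+\frac{1}{4\sinh^2\frac{\pi}{2}\sqrt{p^2+\nu^2}}\Big)\\
-&\frac{p^2}{p^2+\kappa^2}
\ln\Big(1-\frac{1}{4\cosh^2\frac{\pi}{2}\sqrt{p^2+\kappa^2}}\Big)\Bigg].
\end{aligned}
\end{equation}

We examine some limits of (\ref{main}). For point-like BPS strings we have
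$\rho=0$, $\omega_1=\omega_2=\nu=\kappa$ and $\eta=1$. The two lines cancel and
$C=1$, as required by the protected correlator \cite{BT2}.

In the extremal case $\eta=1$. If we let $\ell_{23}\to0$ as a continuous
parameter, six terms of (\ref{geta}) cancel in pairs. After rescaling
$p\to p/\ell_{23}$, the seventh integrates to $-\pi/6$ for each $a$, and drops
out of the sum. Hence $C\to1$. This is the value on the splitting trajectory
of \cite{SR}, which corresponds to $u=0$.

For $\rho=0$ the $a=0$ term of (\ref{lnc}) is the $AdS_2$ contribution studied
in \cite{JW}. The function $G_+$ is even and smooth at $\varepsilon=0$, and
$\int dp\,G_+(|p|)=-\pi/6$. For small $\kappa$ we therefore have
$\cA_0=O(\kappa^2)$, and this term reduces to
\begin{equation}
EG_+(0)=E\Big(L\ln L+\sum_{(ij)}\ell_{ij}\ln\ell_{ij}-\sum_jn_j\ln n_j\Big),
\end{equation}
which is the three-geodesic value \cite{KM,BT2}.

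The dependence on the winding number can be checked independently. We take
$n_j=2$, $m=1$, $\eta=1$ and $\mu\to0$. Binet's formula
\begin{equation}
\frac1\pi\int_0^\infty dp\,\frac{\ln(1-e^{-2\pi np})}{p^2+1}
=-\ln\frac{n!\,e^n}{n^n\sqrt{2\pi n}}
\end{equation}
turns (\ref{wij}) into $W_{ij}^2=243/256$. On the other hand, in this limit
(\ref{neq}) has the rational solution
\begin{equation}
\begin{gathered}
N^1+iN^2=-\frac{3\xi^2(\xi^3+2)}{(\xi^3-1)^2},\qquad
N^1-iN^2=\frac{3\xi(2\xi^3+1)}{(\xi^3-1)^2},\\
N^3=-\frac{\xi^6+7\xi^3+1}{(\xi^3-1)^2},
\end{gathered}
\end{equation}
with $\zeta=4\,\mathrm{artanh}\,\xi^{3/2}$ and punctures at $\xi^3=1$. For
$y=(0,2i,-2)$ we find $y\cdot N\simeq(\xi-1)^2\simeq\frac{16}{9}e^{-\zeta}$
near $\xi=1$. The other two polarizations follow from the $Z_3$ symmetry and
give $|d_{ij}|=3$. Then (\ref{tt}) yields $|W_{ij}^2|=3(9/16)^2=243/256$, in
agreement.

\section{Multi-point correlator at a regular polygon}

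We now consider $K\ge3$ identical $n$-fold strings. We assume that for each $a$
the null vectors $y_{aj}$ are, up to rescalings and an $O(3,\mathbb{C})$
transformation,
\begin{equation}
\Big(1,\;i\cos\frac{2\pi j}{K},\;i\sin\frac{2\pi j}{K}\Big),\qquad j=1,\dots,K .
\label{poly}
\end{equation}
For $a=0$ this says that the positions are conformally equivalent to the
vertices of a regular polygon.

We glue $K$ strips of width $\pi n$ cyclically as in (\ref{glue}). The points
$P,P'$ now have angle $K\pi$ and $d\zeta=w^{K/2-1}dw$. The logarithms in
(\ref{sing}) are multiplied by $K-2$, and so is the angle $\beta$ in the
transformation from $\psi$ to $\chi$. The existence proof for $u$ and the
smoothness of $N$ at $P,P'$ are unchanged. By uniqueness $u$ is $Z_K$ invariant.
The total flux in (\ref{flux}) is less than $(K-2)\pi$ and is shared equally by
$K$ seams. Each seam thus carries less than $\pi$, which is all that the proof
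of $W\neq0$ requires.

The monodromy can be found on a single strip. Let $s$ be the small solution at
its left end. The $Z_K$ symmetry acts on solutions through the half turns
about $P$ and about $P'$,
\begin{equation}
(g\psi)(\zeta)=-i\hs_3\psi(e^{i\pi}\zeta),\qquad
(g'\psi)(\zeta)=-i\eta\hs_3\psi\big(i\pi n+e^{-i\pi}(\zeta-i\pi n)\big).
\end{equation}
They multiply $\chi(P)$ by $e^{-i\pi\hs_3/K}$ and $\chi(P')$ by
$e^{-i\eta\pi\hs_3/K}$ respectively. Both therefore have unit determinant and
trace $f=2\cos(\pi/K)$. From (\ref{small}) we see that $-gs$ is the small
solution at the right end, and that $g's=\epsilon\,gs$ with
$\epsilon=\eta e^{i\pi nm}$. In the basis $(s,gs)$ this gives
\begin{equation}
g=\begin{pmatrix}0&-1\\1&f\end{pmatrix},\quad
g'=\begin{pmatrix}0&-\epsilon^{-1}\\\epsilon&f\end{pmatrix},\quad
g^{-1}g'=\begin{pmatrix}\epsilon&f(1-\epsilon^{-1})\\0&\epsilon^{-1}\end{pmatrix}.
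\end{equation}
Up to sign and inversion, the monodromy around each end is conjugate to
$g^{-1}g'$. It is trivial for $\epsilon=1$. Hence (\ref{sol}) is single-valued
if
\begin{equation}
nm_3\equiv0,\qquad nm_1\equiv nm_2\pmod2,\qquad \eta_1=\eta_2=(-1)^{nm_1}.
\end{equation}
The small solutions at the $K$ ends are $\pm g^js$. Since $s$ is not an
eigenvector of $g$, the vectors $y(g^js)$ have the configuration (\ref{poly}),
and the boundary conditions are met as before. The Virasoro constraints hold
identically, so the trajectory is also stationary with respect to the
worldsheet moduli.

For imaginary $x$ the solution $\tilde s=\hs_3s(-x)$ is the second eigenvector
of $g^{-1}g'$. It is proportional to $r_0s+gs$ with $r_0=-f/(1+\epsilon)$.
Using $\det(s,\tilde s)^2=1$ we obtain
\begin{equation}
D=\det(s,gs)\det(\tilde s,g\tilde s)=r_0^2+fr_0+1
=1-\frac{f^2\epsilon}{(1+\epsilon)^2},\qquad
\epsilon=\eta e^{-\pi n\varepsilon}.
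\end{equation}
This is positive, and (\ref{hij})--(\ref{hval}) hold as they stand. In
(\ref{area}) the constant becomes $2\pi(K-2)^2/K$, which again cancels in the
sum over $a$. The contribution of the trajectory is therefore
\begin{equation}
\langle V_1\cdots V_K\rangle=C_K\prod_{a=0}^3\prod_{j=1}^K
d_{a,j\,j+1}^{\;nQ_a/2},
\end{equation}
where $\ln C_K$ is given by (\ref{main}) with $\eta=(-1)^{nm_1}$ and
\begin{equation}
G_\eta(\varepsilon)=\frac{Kn}{2}
\ln\frac{1-2\eta\cos(2\pi/K)\,e^{-\pi n\varepsilon}+e^{-2\pi n\varepsilon}}
{(1+\eta e^{-\pi n\varepsilon})^2}.
\end{equation}
For $K=3$ this agrees with (\ref{geta}) at $n_j=n$, which was derived from a
different monodromy argument.

\section{Conclusion}

We have constructed a smooth stationary trajectory for the non-extremal
correlator of three circular winding strings with spins $(S,J_1,J_2)$ at
separated points. It is assembled from two real sinh-Gordon fields, one for
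$AdS_5$ and one for $S^5$, and the winding numbers enter through the values of
the spectral parameter. The absence of zeros of the Wronskians has been proved,
and it gives both the closure of the surface and the integral formula
(\ref{main}).

The formula reproduces the extremal correlator, the BPS correlator and the
three-geodesic limit. For large $\nu$ the exponent $\ln C/\sqrt{\la}$ is
exponentially small, so it has no terms of finite order in
$\la/(J_1+J_2)^2$. It provides a test case outside the rank-one sectors for a
resummation of the mirror corrections in the hexagon formalism. We have also
obtained the complete $AdS_5\times S^5$ value of a stationary trajectory for
any number of such strings at a regular polygon.

Our construction has some restrictions. The charges of the strings are
proportional, $\nu$ is positive and the parity conditions (\ref{cond}) hold.
The polarizations lie in mutually orthogonal copies of $\mathbb{C}^3$, so we
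have determined one combination of the possible tensor structures. We have not
classified the other stationary trajectories. Images of ours under discrete
symmetries contribute with relative phases and may impose selection rules, and
for $K\ge4$ other ways of gluing the strips may compete. In the $SU(2)$ sector
it has been argued that non-smooth surfaces are needed \cite{KKN}. An
independent computation of (\ref{main}) in the gauge theory would show whether
the smooth surface found here is the dominant one.

\end{document}
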